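# A Short Proof of the Decidability Frontier for Communicating Timed Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider automata with local timing constraints that exchange messages over unbounded FIFO channels. Clemente, Herbreteau, Stainer and Sutre determined the topologies for which reachability is decidable, in discrete time with channel emptiness tests and in dense time without them. We give a short proof of both characterizations. It rests on one elementary equivalence, proved by merging sequences along a tree and sorting by dates, which yields both decidability and the simulation of counter automata. No rescheduling of dense-time runs is needed. As a result, the proof also covers emptiness tests in dense time, a case that those authors left as a conjecture.

## 1 Introduction

*Communicating automata* are finite-state processes connected by unbounded FIFO channels. They can simulate Turing machines [5], and their reachability problem is decidable exactly when the communication topology is a polyforest [13,11]. *Timed automata* [2] add real-valued clocks to finite control. Combining the two gives *communicating timed processes* [10], in which clocks are private but time passes for all processes together. A sender may then have to emit arbitrarily many messages before its receiver is allowed to read one, so bounded channels no longer suffice on polyforests.

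Clemente, Herbreteau, Stainer and Sutre [7] located the decidability frontier of this model, allowing receivers to test designated channels for emptiness. Call a topology *admissible* if it is a polyforest with at most one testable channel in each weakly-connected component. We prove the following.

> *In discrete time and in dense time, reachability is decidable if, and only if, the topology is admissible.*

For discrete time, this is Theorem 3 of [7]. For dense time, it contains their Theorem 5 (no tests) and Theorem 6 (two tests), and the conjecture stated in their conclusion.

*Dense time: Communicating timed automata.* The proof in [7] reduces dense time to discrete time. Each process is instrumented and abstracted separately, and a Rescheduling Lemma then moves its actions into private time slots so that messages are not received before they are sent. This step has a long proof and fails in the presence of tests. We remove the channels first and abstract time afterwards. No date is ever changed, and no such lemma is required.

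*Discrete time: Communicating tick automata.* In [7], ticks are broadcast as messages. An exchange argument relates the original system to communicating counter automata, and a theorem on eager runs [9] then removes the channels. The lower bound uses separate gadgets for star topologies. We replace these steps by Proposition 1, which says that local runs fit together on a polyforest as soon as they do so on each channel. Both reductions then express the same fact: a counter is the difference between the dates at the two ends of a channel.

We use without proof only the classical results on untimed systems that [7] also uses (Facts 1 and 2 below).

*Related work.* Letting a receiver run ahead of its sender, with a counter measuring its lead, goes back to Krčál and Yi [10] and is central in [7]. Replacing channels by handshakes on polyforests is classical [13,9]. The closest work is that of Clemente [6], who combines these two ideas for the richer model in which messages carry clocks. His proof passes through a desynchronized semantics, a rendezvous semantics, and register automata with counters over a cyclic order. Our product is essentially his rendezvous semantics for untimed messages. He also encodes a test as a message of age zero, and the conjecture of [7] can be derived from his theorem along these lines. Our contribution is therefore the proof, rather than the statement.

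Local dates, and the representation of clocks by their reset dates, come from the local-time semantics of Bengtsson et al. [3]. Ordering actions by date is standard in that setting [8]. Our abstraction of fractional parts is a form of the region construction [2]. Abdulla, Atig and Krishna [1] encode counters as differences of dates on the topology $p\to q\to r$ with timed channels. We adapt their encoding to emptiness tests and arbitrary trees.

*Outline.* Sec. 2 defines the model and eliminates the channels, for both kinds of time at once. Sec. 3 treats discrete time and Sec. 4 dense time. Sec. 5 concludes.

## 2 Communicating Timed Processes

We use the model of [7]. A *timed process* is a labeled transition system with initial and final states, whose steps are *actions* or *delays*. There are two instances.

- In discrete time, processes are finite and the only delay is the *tick* $\tau$, of length 1. They are called *tick automata*.
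- In dense time, processes are given by timed automata (see Sec. 4), and delays have lengths in $\mathbb R_{\ge0}$. For now we only need that such delays can be split and merged freely.

A *local run* is a path of a process from an initial to a final state. The *date* of a step is the total length of the delays before it. The *duration* of the run is the total length of all its delays.

A *topology* $\mathcal T=\langle P,C,E\rangle$ consists of a finite set $P$ of processes, channels $C\subseteq P\times P$, and *testable* channels $E\subseteq C$. It is a *polyforest* if its underlying undirected multigraph has no cycle. In particular, self-loops and pairs of opposite channels are excluded. *Component* always means weakly-connected component.

A *system* $\mathcal S$ over $\mathcal T$ has a finite set $M$ of messages and a timed process for each $p\in P$. Each channel $c=(p,q)$ holds a word over $M$. The action $c!m$ of $p$ appends $m$ to it, and the action $c?m$ of $q$ removes a leading $m$. If $c\in E$, then $q$ may also use the test $c{==}\varepsilon$, which is enabled when $c$ is empty. All other actions are *internal*. An action is performed by one process, and a delay by all processes together.

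A *run* of $\mathcal S$ leads from initial states and empty channels to final states and empty channels. The *reachability problem* asks whether a run exists. Two transition systems are *equivalent* if both have a run or neither has.

**Fact 1 ([5,13,11]).** *For every topology that is not a polyforest, reachability is undecidable, already for finite-state processes without delays and tests.*

*Matching local runs.* We regard a test as the reception of a dummy message $\sharp\notin M$ that travels in zero time. Thus we write $c?\sharp$ for $c{==}\varepsilon$, and we give the sender of each $c\in E$ an idle loop labeled $c!\sharp$ at every state. In $\mathcal S$ this loop changes nothing, not even the channel, so reachability is unaffected. A *$c$-step* is a step labeled $c!m$ or $c?m$, with $m\in M\cup\{\sharp\}$.

**Definition 1.** *A family $(\rho_p)_{p\in P}$ of local runs is* matching *if they all have the same duration and the following holds for every channel $c=(p,q)$. The $c$-steps of $\rho_p$ and of $\rho_q$ carry the same sequence of messages $m_1,\dots,m_n$, and their respective dates $s_1,\dots,s_n$ and $r_1,\dots,r_n$ satisfy $s_i\le r_i$, with equality whenever $m_i=\sharp$.*

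*The product.* We now define a system without channels. Each process keeps its own date, and a receiver is never behind its sender.

**Definition 2.** *A state of the* product *$\Pi(\mathcal S)$ gives each process $p$ a local state and a date $t_p$, such that $t_p\le t_q$ for every channel $(p,q)$. The moves between such states are:*

- *a delay of a single process $p$, whose length is added to $t_p$;*
- *an internal action of a single process;*
- *a* handshake *on a channel $c=(p,q)$, in which $p$ performs $c!m$ and $q$ performs $c?m$. For $m=\sharp$ we require $t_p=t_q$.*

*A run starts in initial local states with all dates $0$, and ends in final local states with all dates equal.*

**Proposition 1.** *For a system $\mathcal S$ over a polyforest, in discrete or dense time, the following are equivalent:*

(a) *$\mathcal S$ has a run.*

(b) *There is a matching family of local runs.*

(c) *$\Pi(\mathcal S)$ has a run.*

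*Moreover, the run in* (c) *can be chosen to execute the components one after another, in any given order.*

*Proof.* (a)⇒(b). In a run of $\mathcal S$, insert $c!\sharp$ just before each test $c?\sharp$. Since $c$ is empty at that point, the FIFO discipline still holds when $\sharp$ is counted as a message. Channels are empty at the end, so the projections of this run to the processes form a matching family.

(b)⇒(c). Let $T$ be the common duration. View the steps of the local runs as distinct events, except that the $i$-th $c$-steps at the two ends of a channel $c$ form a single event, a handshake.

Consider first one channel $c=(p,q)$, with handshakes $e_1,\dots,e_n$. Write
$$\rho_p=u_0\,e_1\,u_1\cdots e_n\,u_n,\qquad \rho_q=v_0\,e_1\,v_1\cdots e_n\,v_n .$$
Interleave the two runs by always letting the receiver go first:
$$W_c=v_0u_0\;e_1\;v_1u_1\;\cdots\;e_n\;v_nu_n .$$
Put $s_0=r_0=0$ and $s_{n+1}=r_{n+1}=T$. During $v_i$ we have $t_p=s_i\le r_i\le t_q$. During $u_i$ we have $t_p\le s_{i+1}\le r_{i+1}=t_q$. Hence $t_p\le t_q$ throughout $W_c$, and $t_p=t_q$ at every $\sharp$-handshake on $c$.

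Next, observe that two repetition-free sequences that list their common elements in the same order can be merged into one repetition-free sequence having both as subsequences. It suffices to cut both at the common elements and to concatenate the corresponding pieces.

In a component, start with $W=\rho_p$ for some $p$. Add the other processes one at a time, each adjacent to one already added. The component is a tree, so the new process is joined to the old ones by exactly one channel $c$. The events common to $W$ and $W_c$ are therefore those of the old end of $c$. Both sequences list them in the order of that process's local run, so we can merge $W_c$ into $W$.

Finally, concatenate the sequences of the components in the given order. For each channel $c$, the result restricts to $W_c$ on the events of the two ends of $c$, and no other event changes their dates. It is therefore a run of $\Pi(\mathcal S)$.

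(c)⇒(a). List the actions of a run of $\Pi(\mathcal S)$, each with the date of its process. Write each handshake as its send immediately followed by its receive. Sort this list by date, keeping the existing order among equal dates, and insert global delays to realize these dates and the common duration. Each process performs the same actions, in the same order and at the same dates, so it still follows a local run.

On each channel, the same sequence of messages is sent and received, counting $\sharp$. Each send still precedes its receive, because it came first in the list and its date is not larger. Thus the FIFO discipline holds, and the channels end empty. The two halves of a $\sharp$-handshake have equal dates, so they remain adjacent. A message that is received immediately after being sent has passed through an empty channel. Hence every test succeeds, and we have a run of $\mathcal S$. ∎

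*Admissible topologies.* Two further restrictions let us treat all components together. Let $K_1,\dots,K_h$ be the components, choose $p_j\in K_j$, and put
$$C'=C\cup\{(p_{j+1},p_j)\mid 1\le j<h\}.$$
The graph $\langle P,C'\rangle$ is weakly connected. Let $\Pi'(\mathcal S)$ be the restriction of $\Pi(\mathcal S)$ in which

- **(R1)** every state satisfies $t_p\le t_q$ for all $(p,q)\in C'$;
- **(R2)** a $\sharp$-handshake requires $t_p=t_q$ for all $(p,q)\in E$.

**Corollary 1.** *Over an admissible topology, $\mathcal S$ and $\Pi'(\mathcal S)$ are equivalent.*

*Proof.* Every run of $\Pi'(\mathcal S)$ is a run of $\Pi(\mathcal S)$. Conversely, if $\mathcal S$ has a run, take a run of $\Pi(\mathcal S)$ that executes $K_1,\dots,K_h$ in this order, and let $T$ be its final date. While $K_j$ is active, all dates are $T$ in earlier components and $0$ in later ones. This gives (R1). It also gives (R2), because the only testable channel in $K_j$ is the one being tested. ∎

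## 3 Decidability of communicating tick automata

In discrete time, the differences between the dates of neighbors are natural numbers. This gives reductions to and from counter automata.

*Counter automata.* A *counter automaton* has finitely many locations, rules, and counters ranging over $\mathbb N$. A rule changes the location and performs at most one operation: an increment, a decrement (blocked at zero), or a zero test. Sequences of operations are implemented with intermediate locations. A run leads from an initial to a final location, with all counters zero at both ends.

**Fact 2.** *The existence of a run is undecidable for counter automata with two counters, both tested for zero* [12]. *It is decidable for counter automata with any number of counters, of which at most one is tested for zero* [14,4].

*From tick automata to counter automata.* Let $\mathcal S$ be a system of tick automata over an admissible topology. We represent a state of $\Pi'(\mathcal S)$ by its tuple of local states, which serves as the location, and by the counters
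$$x_c=t_q-t_p\quad\text{for } c=(p,q)\in C',\qquad z=\sum_{c\in E}x_c .$$
Every update of $x_c$ with $c\in E$ is also applied to $z$. A tick of $p$ increments $x_c$ for each $c\in C'$ entering $p$, and decrements $x_c$ for each $c\in C'$ leaving $p$. A $\sharp$-handshake tests $z$ for zero. The other moves only change the location. A location is initial, or final, if all its local states are.

**Theorem 1.** *From a system of tick automata over an admissible topology, one can compute an equivalent counter automaton with at most one zero-tested counter, and with none if $E=\emptyset$.*

*Proof.* Condition (R1) says that all $x_c$ are non-negative. Given this, (R2) says that $z=0$. Since $\langle P,C'\rangle$ is weakly connected, all dates are equal exactly when all counters are zero. So the counter automaton and $\Pi'(\mathcal S)$ accept the same sequences of moves, and Corollary 1 applies. ∎

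*From counter automata to tick automata.* Let $K$ be a component of a polyforest, with at least one channel. Let $\mathcal C$ be a counter automaton with one counter $x_c$ for each channel $c$ of $K$, where $x_c$ is tested for zero only if $c\in E$. Deleting $c$ splits $K$ into the *sender's side* and the *receiver's side* of $c$. If all processes on one side tick once, the difference of dates changes across $c$ and across no other channel.

The messages are the rules of $\mathcal C$. Each process $p$ of $K$ has a copy of the locations of $\mathcal C$, with the same initial and final ones. It executes a rule $\delta$ in two stages.

1. If $\delta$ increments $x_c$, then $p$ ticks once if it is on the receiver's side of $c$. If $\delta$ decrements $x_c$, then $p$ ticks once if it is on the sender's side of $c$. If $\delta$ tests $x_c$, then $p$ performs $c{==}\varepsilon$ if it is the receiver of $c$. In all other cases $p$ does nothing.
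2. In some fixed order, $p$ sends $\delta$ on each outgoing channel and receives $\delta$ from each incoming channel.

Each process outside $K$ has a single state, initial and final, with a tick loop.

**Theorem 2.** *Let $\mathcal T$ be a polyforest having a component with $\alpha\ge1$ channels, of which $\beta$ are testable. Reachability for counter automata with $\alpha$ counters, of which $\beta$ may be tested for zero, reduces in polynomial time to reachability for tick automata over $\mathcal T$.*

*Proof.* By Proposition 1, it suffices to show that $\mathcal C$ has a run if, and only if, the system above has a matching family.

Suppose that all processes of $K$ execute the same rules $\delta_1,\dots,\delta_n$. Let $t_p(i)$ be the date at which $p$ performs stage 2 of $\delta_i$, and let $t_p(0)=0$. The two ends of a channel $c=(p,q)$ lie on the same side of every other channel. Hence
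$$t_q(i)-t_p(i)=\text{the total effect of }\delta_1\cdots\delta_i\text{ on }x_c. \tag{1}$$

Given a run of $\mathcal C$, let every process of $K$ follow it. The sender of $c$ performs $c!\sharp$ just before sending on $c$ a rule that tests $x_c$. By (1), no message is received before its sending date, and each $\sharp$ is received at its sending date. The durations agree because the counters end at zero, and the processes outside $K$ can realize any duration. This is a matching family.

Conversely, take a matching family. Neighbors exchange every rule that they execute, so all processes of $K$ execute the same sequence $\delta_1,\dots,\delta_n$. It leads from an initial to a final location. By (1), the inequalities of Definition 1 show that no counter becomes negative, and the equality of durations shows that all counters end at zero.

Suppose that $\delta_i$ tests $x_c$, where $c=(p,q)$. Then $q$ performs $c?\sharp$ at date $t_q(i)$, before receiving $\delta_i$. The matching $c!\sharp$ has the same date and precedes the sending of $\delta_i$ on $c$. Thus $t_q(i)\le t_p(i)$, and $x_c=0$ by (1). So $\delta_1\cdots\delta_n$ is a run of $\mathcal C$. ∎

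*Decidability and complexity.* The characterization follows from the two reductions.

**Theorem 3 (Decidability).** *Reachability for systems of tick automata over a topology $\mathcal T$ is decidable if, and only if, $\mathcal T$ is admissible.*

*Proof.* If $\mathcal T$ is admissible, apply Theorem 1 and Fact 2. If it is not a polyforest, apply Fact 1. Otherwise, it is a polyforest with two testable channels in one component. Theorem 2 then simulates two-counter automata, leaving any further counters unused, and Fact 2 gives undecidability. ∎

We also recover the complexity result of [7].

**Corollary 2 (Complexity).** *Reachability for tick automata over polyforests with $E=\emptyset$, the topology being part of the input, is polynomial-time equivalent to reachability in Petri nets.*

*Proof.* Petri nets are equivalent to counter automata without zero tests, so Theorem 2 gives one reduction. For the other, present the automaton of Theorem 1 as a net, with one place per local state and one per counter. A move involves at most two processes, so there are polynomially many transitions. For each process, add a marked start place, transitions moving its token to an initial state, and transitions removing it from a final state. The target is the empty marking. ∎

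## 4 Decidability of communicating timed automata

Corollary 1 already holds in dense time. It remains to store the integer parts of the dates in the same counters as before, and the order of their fractional parts in the finite control.

*Communicating timed automata.* A *timed automaton* has finitely many locations, clocks and rules. A rule changes the location, performs an action, and resets some clocks to zero. It is guarded by a conjunction of constraints $y\bowtie k$, where $y$ is a clock, $k\in\mathbb N$, and ${\bowtie}\in\{<,\le,=,\ge,>\}$. A delay $d\in\mathbb R_{\ge0}$ keeps the location and adds $d$ to every clock. As in [7], a state is initial, or final, if its location is and all clocks are zero. Different processes have disjoint sets of clocks.

*From timed automata to counter automata.* Let $\mathcal S$ be a system of timed automata over an admissible topology. Let $Y$ be the set of all its clocks, and let $\kappa\in\mathbb N$ bound the constants in its guards.

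In a state of $\Pi'(\mathcal S)$, describe a clock $y$ of process $p$ by the date $t_y$ of its last reset, initially $0$. The value of $y$ is then $t_p-t_y$. For $a\in P\cup Y$, write $t_a=n_a+f_a$ with $n_a\in\mathbb N$ and $f_a\in[0,1)$. Comparing pairs lexicographically, we have for every integer $k$
$$t_a-t_b\bowtie k\quad\iff\quad(n_a-n_b,\;f_a)\bowtie(k,\;f_b). \tag{2}$$

The *abstraction* of a state consists of the counters
$$x_c=n_q-n_p\quad\text{for }c=(p,q)\in C',\qquad z=\sum_{c\in E}x_c,$$
and of a finite *control*, which records

- the location of each process;
- the *age* $\min(n_p-n_y,\kappa+1)$ of each clock $y$ of each process $p$;
- the *order type* of the numbers $0$ and $f_a$ for $a\in P\cup Y$, that is, the outcome of all comparisons between them.

**Theorem 4.** *From a system of timed automata over an admissible topology, one can compute an equivalent counter automaton with at most one zero-tested counter, and with none if $E=\emptyset$.*

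*Proof.* We simulate $\Pi'(\mathcal S)$, using controls as locations. Two kinds of delay of a process $p$ suffice. A *jump* increments $n_p$ and sets $f_p$ to $0$. A *short delay* keeps $n_p$ and replaces $f_p$ by any value in $[f_p,1)$. Every delay is a sequence of jumps followed by a short delay. The intermediate states satisfy (R1), because the values of $t_p$ allowed by (R1) form an interval when the other dates are fixed.

We check that every condition and every update can be expressed on abstractions.

- *Guards.* By (2), the control determines which guards hold.
- *Resets.* Resetting a clock $y$ of $p$ sets its age to $0$ and makes $f_y$ equal to $f_p$.
- *Jumps.* A jump of $p$ updates the counters as a tick of $p$ did in Sec. 3. It increments the ages of the clocks of $p$, up to $\kappa+1$, and makes $f_p$ equal to $0$.
- *Short delays.* Only the order type changes. The number $f_p$ keeps its position relative to the others or takes any higher one. Every such position can be realized, since $[0,1)$ is dense and has no largest element. So the possible new order types depend only on the old one.
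- *Condition (R1).* For $c=(p,q)\in C'$, the inequality $t_p\le t_q$ means $x_c\ge0$ if $f_p\le f_q$, and $x_c\ge1$ otherwise. In the second case, we check it at the end of each move by decrementing and then incrementing $x_c$.
- *Condition (R2).* It holds exactly when $z=0$ and $f_p=f_q$ for all $(p,q)\in E$.

These clauses define finitely many rules, in which only $z$ is tested for zero. For every state $\sigma$ of $\Pi'(\mathcal S)$, they lead from the abstraction of $\sigma$ to exactly the abstractions of the successors of $\sigma$. By induction, paths of $\Pi'(\mathcal S)$ project to paths of the counter automaton, and sequences of simulated moves lift back.

Initial states have initial locations, and all their ages, fractional parts and counters are zero. A state is final exactly when its locations are final, all ages are zero, all $f_a$ are equal, and all counters are zero. Choosing the initial and final controls accordingly, we obtain a counter automaton equivalent to $\Pi'(\mathcal S)$. It is equivalent to $\mathcal S$ by Corollary 1. ∎

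*From tick automata to timed automata.* We use the simulation from [7], which works over any topology. Give each tick automaton one clock $y$. Replace its ticks by a fresh internal action that has guard $y=1$ and resets $y$, and guard all other actions by $y=0$. A global tick is simulated by a unit delay followed by the fresh action of every process.

Conversely, consider a run of the resulting timed system. All clocks end at zero, so its duration $T$ is an integer, and every process performs its fresh action exactly once at each date $1,\dots,T$. Its other actions occur at integer dates, after the fresh action of that date if there is one. Fresh actions are internal, so we can move them to the beginning of their date and group them into a global tick. The two systems are therefore equivalent.

**Theorem 5 (Decidability).** *Reachability for systems of timed automata over a topology $\mathcal T$ is decidable if, and only if, $\mathcal T$ is admissible. In particular, without testable channels it is decidable exactly for polyforests, and with two testable channels in one component it is undecidable.*

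*Proof.* If $\mathcal T$ is admissible, apply Theorem 4 and Fact 2. Otherwise, the simulation above transfers the undecidability given by Theorem 3. ∎

## 5 Conclusions and future work

On a polyforest, timed communication can be checked one channel at a time, by comparing the dates of matching sends and receives. This gives the decidability frontier of [7] in discrete and dense time, with or without emptiness tests. The counters are the same in both cases, and dense time only enlarges the finite control. We have not treated messages that carry clocks. It would be interesting to see whether the same direct argument shortens the proof of the more general characterization in [6].
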